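\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\sd}{\mathbin{\triangle}}

\title{\textbf{Network snarks}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A treelike snark remains Class~2 however many copies of one perfect matching are added to it. M\'a\v{c}ajov\'a, Mazzuoccolo, Mkrtchyan and Zerafa conjectured that the same holds for every snark that cannot be covered by four perfect matchings. We disprove this conjecture and show that the number of copies needed can be any positive integer. For each $t\ge1$ we construct infinitely many snarks that become Class~1 when $t$ copies of a suitable perfect matching are added, but not when fewer copies of any perfect matching are added. For $t\ge2$ they have excessive index exactly five, and yet they have a cycle cover of the least possible length $\frac43|E|$. In each of them some $2$-factor belongs to a $(t+4)$-cycle double cover, and no $2$-factor belongs to a $(t+3)$-cycle double cover. The proofs use no computer.
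\end{abstract}

\section{Introduction}\label{intro}

All graphs in this paper are finite. By a \emph{snark} we mean a cubic graph that is cyclically $4$-edge-connected, has girth at least five and is not $3$-edge-colourable. A $q$-regular multigraph is \emph{Class~1} if it is $q$-edge-colourable, and \emph{Class~2} otherwise.

The \emph{excessive index} $\chi'_e(G)$ of a bridgeless cubic graph $G$ is the smallest number of perfect matchings whose union is $E(G)$. Berge conjectured that it never exceeds five. By a theorem of Mazzuoccolo~\cite{Ma}, this is equivalent to the conjecture of Berge and Fulkerson~\cite{Fu} that there is always a \emph{Fulkerson cover}: six perfect matchings containing each edge exactly twice.

Cubic graphs with $\chi'_e(G)\le4$ are well behaved. They have a $2$-factor that belongs to a $5$-cycle double cover, and they have a cycle cover of length $\frac43|E(G)|$, which is the minimum for a cubic graph (see Steffen~\cite{St} and Hou, Lai and Zhang~\cite{HLZ}). This directs attention to snarks with $\chi'_e(G)\ge5$. Answering a question of Fouquet and Vanherpe~\cite{FV}, H\"agglund~\cite{Ha} found such a snark other than the Petersen graph. Infinite families were then given by Esperet and Mazzuoccolo~\cite{EM}, by Abreu, Kaiser, Labbate and Mazzuoccolo~\cite{AKLM} (the \emph{treelike snarks}), and by M\'a\v{c}ajov\'a and \v{S}koviera~\cite{MS1,MS2}.

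H\"agglund's example has a stronger property: none of its $2$-factors belongs to any cycle double cover. M\'a\v{c}ajov\'a, Mazzuoccolo, Mkrtchyan and Zerafa~\cite{MMMZ} proposed a scale that measures the distance between the two properties. For a perfect matching $M$ of $G$, let $G+tM$ be the multigraph obtained by adding $t$ parallel copies of each edge of $M$. Let $l_M(G)$ be the least $t\ge0$ for which $G+tM$ is Class~1, or $\infty$ if there is none. We write
\[
l^*(G)=\min_M\, l_M(G).
\]
Then $\chi'_e(G)\le4$ if and only if $l^*(G)\le1$. At the other end of the scale, $l^*(G)=\infty$ if and only if no $2$-factor of $G$ belongs to a cycle double cover. Graphs with $l^*(G)=\infty$ are called \emph{frumious} in~\cite{MMMZ}. It is proved there that treelike snarks are frumious, and it is conjectured that a snark is frumious exactly when its excessive index is at least five. In other words, the only values of $l^*$ on snarks should be $1$ and $\infty$.

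We show that every positive integer occurs.

\begin{theorem}\label{main}
For every integer $t\ge1$ there are infinitely many snarks $G$ with $l^*(G)=t$, one of which has at most $122\cdot5^{t+1}$ vertices. They can be chosen so that each has a Fulkerson cover and a $5$-cycle double cover.
\end{theorem}

\begin{corollary}\label{maincor}
For every $t\ge2$ there are infinitely many snarks $G$ with the following properties:
\begin{enumerate}[(i)]
\item $\chi'_e(G)=5$, and $G$ is not frumious;
\item $G$ has a cycle cover of length $\frac43|E(G)|$, and the least number of cycles in such a cover is $t+3$;
\item some $2$-factor of $G$ belongs to a $(t+4)$-cycle double cover, but no $2$-factor belongs to a $(t+3)$-cycle double cover.
\end{enumerate}
\end{corollary}

Part (iii) contrasts with two recent results. Every bridgeless graph has an $8$-cycle double cover, by a theorem announced by OpenAI (see~\cite{Oum}). Every dominating circuit of a cubic graph belongs to a $5$-cycle double cover, by a theorem of Ulyanov~\cite{Ul}. For $2$-factors there is no such bound, even when the $2$-factor may be chosen freely among those that belong to a cycle double cover.

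The proof has two steps. The first turns a $4$-regular graph with prescribed transitions, which we call a network, into a snark whose value of $l^*$ is determined by a colouring problem on the network. It uses a $4$-pole from the heavy superposition of M\'a\v{c}ajov\'a and \v{S}koviera~\cite{MS2,MS3}. They combine copies of this $4$-pole so that a count of doubly covered edges is contradictory. We arrange for the count to hold with equality, which fixes the matching $M$ wherever we need it.

The second step builds colourable networks that need arbitrarily many colours. It starts from the classical divisibility obstruction to faithful circuit covers of the Petersen graph (Seymour~\cite{Se}; see also~\cite{AGZ}). Applied with growing weights, this obstruction turns a network that forces $k$ distinct colours into one that forces $k+1$.

Our results do not settle Berge's conjecture. Nor do they decide whether the Petersen graph is the only cyclically $5$-edge-connected cubic graph of excessive index at least five: all our snarks have cyclic $4$-edge-cuts.

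The paper is organised as follows. Section~\ref{prelim} expresses $l^*$ in terms of edge labellings. In Section~\ref{ns} we define \emph{network snarks} and prove that they are snarks, and in Section~\ref{patterns} we analyse their building blocks. Section~\ref{sieves} constructs the networks. Sections~\ref{ei} and~\ref{cdc} complete the proofs of Theorem~\ref{main} and Corollary~\ref{maincor}. The explicit colourings that we need are listed in Section~\ref{table}.

\section{Preliminaries}\label{prelim}

A \emph{cycle} is a subgraph, possibly empty, in which all degrees are even. A \emph{circuit} is a connected $2$-regular graph. A \emph{cycle cover} is a list of cycles containing every edge, and its \emph{length} is the sum of their numbers of edges. A \emph{$k$-cycle double cover} is a list of $k$ cycles containing every edge exactly twice. We write $[q]=\{1,\dots,q\}$.

As in~\cite{AKLM}, an edge consists of two half-edges, and a \emph{generalised graph} may also have \emph{loose} half-edges. Colourings, labellings and perfect matchings of generalised graphs treat loose half-edges like edges. A \emph{dipole} is a generalised cubic graph with four loose half-edges, two \emph{inputs} and two \emph{outputs}. The dipole $X\circ Y$ is obtained by joining the outputs of $X$ to the inputs of $Y$, in either of the two ways.

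A \emph{$q$-labelling} of a generalised cubic graph assigns a subset of $[q]$ to each edge so that, at every vertex, the three labels are
\[
\{i\},\quad\{j\},\quad\{i,j\}\qquad\text{for some } i\ne j.
\]
A \emph{labelling} is a $q$-labelling for some $q$. Edges with a label of size one are \emph{light}, and the others are \emph{heavy}. The heavy edges form a perfect matching. For $q=4$, labellings are the tetrahedral flows of~\cite{MS1}.

The following equivalences are essentially known~\cite{HLZ,MMMZ,St}. We include the short proof.

\begin{proposition}\label{equiv}
For a cubic graph $G$ and an integer $q\ge3$, the following are equivalent:
\begin{enumerate}[(i)]
\item $G$ has a $q$-labelling;
\item $l^*(G)\le q-3$;
\item some $2$-factor of $G$ belongs to a $(q+1)$-cycle double cover;
\item $G$ has a cover by $q$ cycles of length $\frac43|E(G)|$.
\end{enumerate}
Moreover, $\chi'_e(G)\le4$ if and only if $l^*(G)\le1$.
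\end{proposition}

\begin{proof}
Statement (ii) says that $G+(q-3)M$ is $q$-edge-colourable for some perfect matching $M$. Given a $q$-labelling, let $M$ consist of the heavy edges. Colour each light edge by its label, and colour the $q-2$ copies of each heavy edge by the colours outside its label. This gives a $q$-edge-colouring of $G+(q-3)M$, and the construction can be reversed. Thus (i) and (ii) are equivalent.

Given a $q$-labelling, let $C_i$ consist of the edges whose label contains $i$. The cycles $C_1,\dots,C_q$ cover $G$ with length $\frac43|E(G)|$. Together with the $2$-factor of light edges they form a cycle double cover. So (i) implies (iii). Deleting the $2$-factor from the double cover shows that (iii) implies (iv).

Assume (iv), and label each edge by the set of indices of the cycles containing it. At each vertex, the sizes of the three labels are positive and have an even sum, so the sum is at least four. The length of the cover forces the sum to be four at every vertex. Each index occurs an even number of times at the vertex, so the labels are $\{i\},\{j\},\{i,j\}$. This proves (i).

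Finally, if four perfect matchings cover $G$, then the doubly covered edges form a perfect matching $M$, and $G+M$ is Class~1. Conversely, the colour classes of a $4$-edge-colouring of $G+M$ cover $G$.
\end{proof}

\begin{lemma}\label{parity}
In a labelling of a dipole, the two input labels have the same symmetric difference as the two output labels, and the number of heavy loose half-edges is even.
\end{lemma}

\begin{proof}
Each colour occurs an even number of times at each vertex, and hence an even number of times on the loose half-edges. A dipole has an even number of vertices, and each of them is incident with exactly one heavy half-edge.
\end{proof}

We call this common symmetric difference the \emph{flow} through the dipole.

Throughout, $P$ is the Petersen graph with vertices $u_i,v_i$ and edges $u_iu_{i+1}$, $u_iv_i$, $v_iv_{i+2}$, where $i\in\mathbb Z_5$. The edges $u_iv_i$ are the \emph{spokes}. We use the following standard facts. The graph $P$ is $3$-arc-transitive, has girth five, and has no edge-cuts of size at most three except those around a vertex. It has exactly six perfect matchings. Each edge lies in two of them, and any two of them have exactly one common edge.

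\begin{lemma}\label{modfour}
Let $M$ be a perfect matching of $P$. Suppose that finite sets $A(e)$, $e\in E(P)$, are given so that, at every vertex, the set on the edge of $M$ is the disjoint union of the sets on the other two edges. Then $\sum_{e\notin M}|A(e)|$ is divisible by four. In particular, $P$ has no labelling.
\end{lemma}

\begin{proof}
Fix an element $c$ and let $C=\{e: c\in A(e)\}$. At every vertex, $C$ contains either no edge, or the edge of $M$ and exactly one other edge. So $M\sd C$ is a perfect matching, and therefore $|C\setminus M|\in\{0,4\}$. Summing over $c$ proves the first claim. For a labelling, with $M$ the set of heavy edges, the sum would be ten.
\end{proof}

\section{Network snarks}\label{ns}

We define five dipoles.
\begin{itemize}
\item $D$ is obtained from $P$ by deleting the vertices $u_0$ and $u_1$. Its inputs are the half-edges left at $u_4$ and $v_0$, and its outputs are those left at $u_2$ and $v_1$.
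\item $Q$ is obtained from $P$ by cutting each of the edges $u_4v_4$ and $v_0v_3$ into two loose half-edges. The halves of $u_4v_4$ are the inputs, and the halves of $v_0v_3$ are the outputs.
\item $W=D\circ Q\circ D$.
\item $L$ consists of two copies $W_1,W_2$ of $W$ and four new vertices $y_1,y_2,y_3,y_4$. Each of $y_1,y_2$ receives one input of $W_1$ and one output of $W_2$. Each of $y_3,y_4$ receives one output of $W_1$ and one input of $W_2$. The third half-edges at $y_1,y_2$ are the inputs of $L$, and those at $y_3,y_4$ are its outputs.
\item The \emph{block} is $B=L\circ Q\circ L$.
\end{itemize}
These dipoles have $8$, $10$, $26$, $56$ and $122$ vertices, respectively. Note that
\begin{equation}\label{far}
\text{no perfect matching of $P$ contains both $u_4v_4$ and $v_0v_3$.}
\end{equation}
Indeed, such a matching would have to match both $u_0$ and $v_1$ to $u_1$.

A \emph{network} is a $4$-regular multigraph, possibly with loops, in which the four half-edges at each vertex are split into two pairs, called \emph{sides}. A \emph{$q$-colouring} of a network assigns colours from $[q]$ to the edges so that, at every vertex, the two half-edges of a side have different colours, and both sides have the same two colours. Each colour class is then a union of vertex-disjoint circuits, so a colouring yields a compatible circuit decomposition in the sense of Fleischner~\cite{Fl}. We write $\chi(N)$ for the least $q$ such that the network $N$ has a $q$-colouring, or $\infty$ if there is none.

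The cubic graph $G(N)$ is obtained by replacing every vertex of $N$ with a block. The half-edges of one side become the inputs, and those of the other side become the outputs. When $N$ is $4$-edge-connected and has at least two vertices, we call $G(N)$ a \emph{network snark}.

To justify the name we need a lemma on edge-cuts. Consider a loopless generalised multigraph with all degrees three or four. For a vertex set $X$, let $d(X)$ be the number of edges leaving $X$ plus the number of loose half-edges at $X$. Call $X$ \emph{small} if it is a single vertex of degree three. A multigraph without loose half-edges is \emph{solid} if $d(X)\ge4$ for every non-empty proper vertex set $X$ such that neither $X$ nor its complement is small. One with four loose half-edges is \emph{solid} if $d(X)\ge4$ for every non-empty vertex set $X$ that is not small.

\begin{lemma}\label{solid}
Let $\Gamma$ be a solid multigraph with a vertex $z$ of degree four, and let $Y$ be solid with four loose half-edges. Suppose that no vertex of degree three in $Y$ has two loose half-edges, and that neither $Y$ nor $\Gamma-z$ consists of exactly two vertices of degree three. Then replacing $z$ with $Y$ gives a solid multigraph.
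\end{lemma}

\begin{proof}
Put $U=V(Y)$ and $U'=V(\Gamma)\setminus\{z\}$, so that $d(U)=4$. Every non-empty subset $X$ of $U$ or of $U'$ has $d(X)\ge4$, unless it is small, in which case $d(X)=3$.

Let $S$ be a non-empty proper vertex set of the new multigraph with $d(S)\le3$, and suppose that neither $S$ nor its complement $\overline S$ is small. Then neither $S$ nor $\overline S$ is contained in $U$ or in $U'$, so the four sets below are non-empty. By submodularity of the cut function,
\[
d(S\cap U)+d(\overline S\cap U')\le7,\qquad d(\overline S\cap U)+d(S\cap U')\le7 .
\]
Hence each inequality involves a small set. The union of these two small sets is one of $U$, $U'$, $S$, $\overline S$. The first two cases are excluded by hypothesis. In the other two, $S$ or $\overline S$ consists of two vertices of degree three joined by at most one edge. Then $d(S)\ge4$, a contradiction.
\end{proof}

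\begin{proposition}\label{snark}
Every network snark is a snark.
\end{proposition}

\begin{proof}
We first show that $G(N)$ is solid, and hence cyclically $4$-edge-connected. The following generalised multigraphs are solid.
\begin{itemize}
\item A \emph{chain}: a path with every edge doubled and two loose half-edges at each end. Every non-empty set $X$ has $d(X)\ge4$.
\item The \emph{frame} obtained from $L$ by contracting each of $W_1,W_2$ to a vertex. A set with $s$ of the vertices $y_i$ and with $0$, $1$ or $2$ contracted vertices has $d(X)=3s$, $4+s$ or $8-s$, respectively.
\item The dipoles $D$ and $Q$. In $D$, the value $d(X)$ is the same as in $P$. In $Q$, it is at least the value in $P$, and it is at least four when $|X|\ge9$, because then $X$ contains both ends of a cut edge.
\end{itemize}
The network $N$ is solid. We obtain $G(N)$ from it by successively replacing vertices of degree four with chains, frames, and copies of $D$ and $Q$. Lemma~\ref{solid} applies at each step.

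Next we consider the girth. Call the copies of $D$ and $Q$ in $G(N)$ \emph{pieces}. Each piece is an induced subgraph of girth at least five. In each piece, the four loose half-edges are incident with four distinct, pairwise non-adjacent vertices. So a circuit of length at most four that meets a piece has exactly three vertices in it and one vertex outside. But no vertex outside a piece has two neighbours in it. A circuit avoiding all pieces consists of copies of the vertices $y_i$, which is impossible since each of them has two neighbours in pieces. Thus the girth is at least five.

Finally, $W$ is not $3$-edge-colourable. Recall the Parity Lemma: in a $3$-edge-colouring of a dipole, each colour occurs an even number of times on the loose half-edges. If the outputs of the first copy of $D$ had different colours, its inputs would have the same two colours, and the colouring would extend to $P$. So the inputs of $Q$ have the same colour, and then so do its outputs. This again gives a $3$-edge-colouring of $P$, which does not exist.
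\end{proof}

\section{Patterns}\label{patterns}

In this section $q\ge4$, and $i,j,k$ are distinct elements of $[q]$. We omit braces from labels. A dipole \emph{admits the pattern} $(\alpha,\beta\mid\gamma,\delta)$ if, for every assignment of the labels $\alpha,\beta$ to its inputs and $\gamma,\delta$ to its outputs, there is a $q$-labelling extending this assignment.

\begin{lemma}\label{DQ}
\begin{enumerate}[(i)]
\item Given three colours and any two of them, $c$ and $c'$ (possibly equal), $D$ has a $3$-edge-colouring with both inputs coloured $c$ and both outputs coloured $c'$.
\item $D$ admits the pattern $(i,j\mid ik,jk)$.
\item $Q$ admits the patterns $(i,j\mid i,j)$ and $(ik,jk\mid i,j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from the table in Section~\ref{table} by renaming colours. For (ii), note that by $3$-arc-transitivity the inputs and the outputs of $D$ can be interchanged independently by automorphisms.

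For (iii), consider the disjoint circuits $u_4v_4v_2u_2u_3$ and $v_0v_3v_1u_1u_0$ of $P$. Each contains one of the cut edges. Colour the five edges between the circuits with $k$. In $Q$, each circuit has become a path with four edges and two loose half-edges, which we colour alternately with $i$ and $j$. This gives a $3$-edge-colouring in which the inputs receive $i,j$ in either order, and so do the outputs.

For any perfect matching $M$ of $Q$, label an edge of colour $c$ by $\{c\}$ if it is outside $M$, and by $\{i,j,k\}\setminus\{c\}$ if it is in $M$. The result is a labelling. Taking for $M$ the edges of colour $k$ gives the first pattern. Taking the spokes, with both halves of $u_4v_4$, gives the second.
\end{proof}

The first assertion of the next lemma says that $W$ is a heavy dipole in the sense of~\cite{MS2}. We need it for an arbitrary number of colours.

\begin{lemma}\label{W}
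In every labelling of $W$, at least two loose half-edges are heavy. Moreover, $W$ admits the pattern $(i,j\mid ik,jk)$.
\end{lemma}

\begin{proof}
The pattern is obtained by composing those in Lemma~\ref{DQ}.

Suppose that a labelling has fewer than two heavy loose half-edges. By Lemma~\ref{parity}, all four are light, and the same flow passes through $Q$ and both copies of $D$. If this flow is empty, then the inputs of $Q$ have equal labels, and so do its outputs. This gives a labelling of $P$, contrary to Lemma~\ref{modfour}.

So the flow is a pair $\{a,b\}$, and the inputs of the first copy of $D$ are labelled $a$ and $b$. The labels of its outputs have a symmetric difference of even size, so these outputs are both light or both heavy. If they were light, they would be labelled $a$ and $b$, and giving $u_0u_1$ the label $ab$ would yield a labelling of $P$. Hence they are heavy. In the same way, the inputs of the second copy of $D$ are heavy.

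Now all four loose half-edges of $Q$ are heavy. Its heavy edges therefore give a perfect matching of $P$ that contradicts~\eqref{far}.
\end{proof}

\begin{lemma}\label{L}
In every labelling of $L$, all four loose half-edges are light. Moreover, $L$ admits the pattern $(i,j\mid i,j)$.
\end{lemma}

\begin{proof}
There are exactly four heavy half-edges at $y_1,\dots,y_4$. By Lemma~\ref{W}, at least two of them lead to $W_1$ and at least two lead to $W_2$. So none of them is loose.

For the second assertion, use the following labels.
\[
\begin{array}{c|cccc}
 & y_1 & y_2 & y_3 & y_4\\ \hline
\text{edge to } W_1 & k & i & jk & ij\\
\text{edge to } W_2 & ik & ij & k & j\\
\text{loose half-edge} & i & j & j & i
\end{array}
\]
Here $W_1$ has the pattern $(k,i\mid jk,ij)$ and $W_2$ has the pattern $(k,j\mid ik,ij)$. Both are admitted, by Lemma~\ref{W}. The first two columns may be interchanged, and so may the last two.
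\end{proof}

\begin{lemma}\label{block}
In every labelling of the block $B$, the inputs are light and have different labels, and the outputs have the same two labels. Moreover, $B$ admits the pattern $(i,j\mid i,j)$.
\end{lemma}

\begin{proof}
All loose half-edges of $B$ are light by Lemma~\ref{L}. The flow through $B$ also passes through $Q$, so it is not empty, by Lemma~\ref{modfour}. This proves the first assertion. The second follows from Lemmas~\ref{DQ}(iii) and~\ref{L}.
\end{proof}

\begin{corollary}\label{transfer}
For every network $N$, we have $l^*(G(N))=\max\{4,\chi(N)\}-3$.
\end{corollary}

\begin{proof}
Let $q\ge4$. By Lemma~\ref{block}, a $q$-labelling of $G(N)$ restricts to a $q$-colouring of $N$, and every $q$-colouring of $N$ extends to a $q$-labelling of $G(N)$. Also, $G(N)$ is not $3$-edge-colourable, since it contains $W$. Now apply Proposition~\ref{equiv}.
\end{proof}

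\section{Networks that need many colours}\label{sieves}

We now allow networks to have loose half-edges. A \emph{$k$-sieve} is a network with $2k$ loose half-edges, $k$ \emph{inputs} and $k$ \emph{outputs}, that has the following two properties.
\begin{enumerate}[(S1)]
\item In every colouring, with any number of colours, the inputs have $k$ distinct colours, and the outputs have the same $k$ colours.
\item If the inputs are given $k$ distinct colours, and the outputs are given the same colours in any order, then this assignment extends to a colouring that uses no other colour.
\end{enumerate}
The inputs and the outputs are the two \emph{ends} of the sieve.

\begin{proposition}\label{sieve}
For every $k\ge2$ there is a $k$-sieve $R_k$ with at most $5^{k-2}$ vertices.
\end{proposition}

\begin{proof}
Let $R_2$ be a single vertex, with its two sides as ends. It is convenient to let $R_1$ be a single edge with two loose ends and no vertex. Both satisfy (S1) and (S2). Let $k\ge2$, and suppose that $R_1,\dots,R_k$ have been constructed.

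Let $M$ be the set of spokes of $P$, and let $Z$ be the circuit $u_0u_1v_1v_3u_3u_2v_2v_0$, which alternates with respect to $M$. Define weights on $E(P)$ by
\[
w(e)=\begin{cases}1& \text{if } e\notin M\cup Z,\\ k-1& \text{if } e\in Z\setminus M,\\ 2& \text{if } e\in M\setminus Z,\\ k& \text{if } e\in M\cap Z.\end{cases}
\]
At every vertex, the weight of the spoke is the sum of the other two weights. Four of the ten edges outside $M$ lie in $Z$, so
\begin{equation}\label{two}
\sum_{e\notin M}w(e)=4(k-1)+6\equiv2\pmod4 .
\end{equation}

For each edge $e\ne u_0u_1$ of $P$, take a copy $R(e)$ of $R_{w(e)}$, and place one of its ends at each endvertex of $e$. At each vertex other than $u_0$ and $u_1$, join the half-edges coming from the spoke bijectively to those coming from the other two edges. At $u_0$ there remain $k$ half-edges of $R(u_0v_0)$ and one of $R(u_0u_4)$. These are the inputs of $R_{k+1}$. At $u_1$ there remain $k$ half-edges of $R(u_1v_1)$ and one of $R(u_1u_2)$. These are its outputs.

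\smallskip
\emph{Property (S1).} Consider a colouring of $R_{k+1}$. For $e\ne u_0u_1$, both ends of $R(e)$ carry the same set $A(e)$ of $w(e)$ colours. At every vertex other than $u_0$ and $u_1$, the set on the spoke is the disjoint union of the other two sets. Define
\[
A(u_0u_1)=A(u_0v_0)\sd A(u_0u_4).
\]
Each colour now lies on an even number of edges at every vertex except possibly $u_1$, and therefore at $u_1$ too. Thus also
\[
A(u_0u_1)=A(u_1v_1)\sd A(u_1u_2).
\]
The set $A(u_0u_1)$ has size $k-1$ or $k+1$. Suppose that it has size $k-1$. Then $A(u_0u_4)\subseteq A(u_0v_0)$ and $A(u_1u_2)\subseteq A(u_1v_1)$, so the hypothesis of Lemma~\ref{modfour} holds at all ten vertices. Since $|A(e)|=w(e)$ for every edge, this contradicts~\eqref{two}. Hence $|A(u_0u_1)|=k+1$, and both the inputs and the outputs carry exactly the colours of this set.

\smallskip
\emph{Property (S2).} Let the inputs and the outputs be coloured with the same set $S$ of $k+1$ colours. Let $c$ be the colour of the input from $R(u_0u_4)$, and let $c'$ be the colour of the output from $R(u_1u_2)$. Choose a set $T\subseteq S$ of three colours that contains $c$ and $c'$.

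By Lemma~\ref{DQ}(i), $D$ has a $3$-edge-colouring $\gamma$ with colours from $T$ in which both inputs have colour $c$ and both outputs have colour $c'$. We view $\gamma$ as a function on the edges $e\ne u_0u_1$ of $P$, and put
\[
A_0(e)=\begin{cases}\{\gamma(e)\}& \text{if } e\notin M,\\ T\setminus\{\gamma(e)\}& \text{if } e\in M,\end{cases}
\qquad
A(e)=\begin{cases}A_0(e)& \text{if } e\notin Z,\\ A_0(e)\cup(S\setminus T)& \text{if } e\in Z.\end{cases}
\]
Then $|A(e)|=w(e)$. At each vertex other than $u_0$ and $u_1$, the set on the spoke is the disjoint union of the other two sets. So we can colour the edges created at this vertex in such a way that the end of each $R(e)$ placed there receives the set $A(e)$. At $u_0$ and $u_1$ we have
\[
A(u_0u_4)=\{c\},\quad A(u_0v_0)=S\setminus\{c\},\quad A(u_1u_2)=\{c'\},\quad A(u_1v_1)=S\setminus\{c'\},
\]
which agrees with the prescribed colours. Both ends of every $R(e)$ now carry the set $A(e)$, and we finish by applying (S2) to each of them.

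\smallskip
If $n_k$ is the order of $R_k$, then $n_1=0$, $n_2=1$ and $n_{k+1}=4n_k+3n_{k-1}+1$. Thus $n_3=5$, and $n_k\le5^{k-2}$ for all $k\ge2$ by induction.
\end{proof}

\begin{theorem}\label{networks}
For every $q\ge3$ there are infinitely many $4$-edge-connected networks $N$ with $\chi(N)=q$. One of them has at most $5^{q-2}$ vertices.
\end{theorem}

\begin{proof}
Join the inputs of $R_q$ to its outputs. By (S1) and (S2), the resulting network has $\chi=q$. Let $N$ be a network without loose half-edges that has $\chi(N)=q$ and as few vertices as possible. Then $N$ is connected and has at most $5^{q-2}$ vertices. It has at least two, since a colourable network with one vertex has $\chi=2$.

All edge-cuts of $N$ have even size. Suppose that there is one of size two. Each colour class is a cycle, so the two edges of the cut have the same colour in every colouring. Cut these edges and join the two resulting half-edges on each shore. This gives smaller networks $N_1$ and $N_2$. After renaming colours, any colourings of $N_1$ and $N_2$ combine into one of $N$, so $\chi(N)=\max\{\chi(N_1),\chi(N_2)\}$. This contradicts the minimality of $N$. Hence $N$ is $4$-edge-connected.

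To obtain infinitely many examples, repeatedly replace a vertex by two copies of $R_2$, with the outputs of the first joined to the inputs of the second. This preserves $\chi$, and it preserves $4$-edge-connectivity by Lemma~\ref{solid}.
\end{proof}

\section{Excessive index}\label{ei}

\begin{theorem}\label{level}
For every $t\ge1$ there are infinitely many network snarks $G$ with $l^*(G)=t$, one of which has at most $122\cdot5^{t+1}$ vertices.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{networks} with $q=t+3$. For each of the resulting networks $N$, the graph $G(N)$ has $122\,|V(N)|$ vertices, and $l^*(G(N))=t$ by Corollary~\ref{transfer}.
\end{proof}

By Proposition~\ref{equiv}, these snarks have excessive index at least five when $t\ge2$. The upper bound comes from the following lemma, which we use again in Section~\ref{cdc}. Let $\mathcal T$ be a family of $3$-element sets. A \emph{$\mathcal T$-colouring} of a generalised cubic graph is an edge-colouring in which the colours at each vertex form a member of $\mathcal T$.

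\begin{lemma}\label{lift}
Let $\{x,y,z\}\in\mathcal T$. If $P$ has a $\mathcal T$-colouring in which $u_4v_4$ has colour $x$ and $v_0v_3$ has colour $y$, then $G(N)$ has a $\mathcal T$-colouring for every network $N$.
\end{lemma}

\begin{proof}
Say that a dipole has \emph{type} $(\alpha\mid\beta)$ if it has a $\mathcal T$-colouring with both inputs coloured $\alpha$ and both outputs coloured $\beta$. Call it \emph{flexible} if it has type $(\alpha\mid\beta)$ for all $\alpha,\beta\in\{x,y,z\}$.

The dipole $D$ is flexible by Lemma~\ref{DQ}(i), and $Q$ has type $(x\mid y)$ by hypothesis. Hence $W=D\circ Q\circ D$ is flexible. So is $L$: colour the edges at $y_1$ and $y_2$ identically with $x,y,z$, do likewise at $y_3$ and $y_4$, and extend to $W_1$ and $W_2$. It follows that $B=L\circ Q\circ L$ has type $(x\mid x)$. Use such a colouring in every block.
\end{proof}

\begin{theorem}\label{fulk}
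Every network snark has a Fulkerson cover. In particular, its excessive index is at most five.
\end{theorem}

\begin{proof}
Let $\mathcal T$ consist of the partitions of $[6]$ into three pairs. Colouring each edge by the indices of the matchings that contain it identifies Fulkerson covers with $\mathcal T$-colourings. The six perfect matchings of $P$ form a Fulkerson cover. By~\eqref{far}, the edges $u_4v_4$ and $v_0v_3$ receive disjoint pairs, so Lemma~\ref{lift} applies. Any five members of a Fulkerson cover contain every edge.
\end{proof}

\section{Cycle double covers}\label{cdc}

\begin{theorem}\label{five}
Every network snark has a $5$-cycle double cover.
\end{theorem}

\begin{proof}
Let $\mathcal T$ consist of the triples $\{ab,ac,bc\}$, where $a,b,c$ are distinct elements of $[5]$. Then $5$-cycle double covers correspond to $\mathcal T$-colourings. The circuits
\begin{gather*}
u_0u_1u_2u_3u_4,\qquad u_0u_1v_1v_3v_0,\qquad u_1u_2v_2v_4v_1,\\
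u_3u_4v_4v_2v_0v_3,\qquad u_0u_4v_4v_1v_3u_3u_2v_2v_0
\end{gather*}
form a double cover of $P$. The edge $u_4v_4$ lies in the fourth and fifth of them, and $v_0v_3$ lies in the second and fourth. So Lemma~\ref{lift} applies.
\end{proof}

Theorem~\ref{main} now follows from Proposition~\ref{snark} and Theorems~\ref{level}, \ref{fulk} and~\ref{five}. Corollary~\ref{maincor} follows from Theorem~\ref{main} and Proposition~\ref{equiv}.

We end by observing that the $5$-Cycle Double Cover Conjecture and the Berge--Fulkerson Conjecture are both statements about the finite levels of $l^*$. Let $K$ be a cubic graph and let $h\ge1$. Form a network $N(K,h)$ by placing a copy of $R_{2h}$ on each edge of $K$, with one end at each endvertex. At each vertex of $K$, join every two of the three ends by $h$ edges.

\begin{proposition}\label{encode}
The network $N(K,h)$ has a $q$-colouring if and only if $K$ has $q$ cycles containing every edge exactly $2h$ times. Consequently:
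\begin{enumerate}[(i)]
\item $K$ has a $5$-cycle double cover if and only if $l^*(G(N(K,1)))\le2$;
\item $K$ has a Fulkerson cover if and only if $l^*(G(N(K,2)))\le3$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (S1), a $q$-colouring gives each edge of $K$ a set of $2h$ colours. Each colour occurs an even number of times at each vertex, so it defines a cycle. Conversely, given the cycles, any two edges at a vertex lie in exactly $h$ common cycles. Colour the $h$ edges joining the corresponding ends with the indices of these cycles, and apply (S2).

Six cycles that cover a cubic graph four times must all be $2$-factors, and they are the complements of the members of a Fulkerson cover. So (i) and (ii) follow from Corollary~\ref{transfer}.
\end{proof}

For example, $N(P,1)$ is the line graph of $P$. It is connected, vertex-transitive and $4$-regular, and hence $4$-edge-connected. The Petersen graph has a $5$-cycle double cover, and it has no $4$-cycle double cover because it is not $3$-edge-colourable. Thus $G(N(P,1))$ is a snark on $1830$ vertices with $l^*=2$. It already refutes the conjecture of~\cite{MMMZ}.

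\section{Colourings of the dipole $D$}\label{table}

The first two rows below are $3$-edge-colourings of $D$, used in Lemma~\ref{DQ}(i). The third is a $4$-labelling, used in Lemma~\ref{DQ}(ii). A loose half-edge is named by its vertex.

\begin{center}
\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{cc|cccccccccc|cc}
\multicolumn{2}{c|}{inputs} & \multicolumn{10}{c|}{edges} & \multicolumn{2}{c}{outputs}\\
$u_4$ & $v_0$ & $u_2u_3$ & $u_3u_4$ & $u_4v_4$ & $v_1v_4$ & $v_1v_3$ & $v_0v_3$ & $v_0v_2$ & $u_2v_2$ & $u_3v_3$ & $v_2v_4$ & $u_2$ & $v_1$\\ \hline
1 & 1 & 2 & 3 & 2 & 3 & 2 & 3 & 2 & 3 & 1 & 1 & 1 & 1\\
1 & 1 & 1 & 3 & 2 & 3 & 1 & 3 & 2 & 3 & 2 & 1 & 2 & 2\\ \hline
1 & 2 & 1 & 14 & 4 & 3 & 2 & 24 & 4 & 3 & 4 & 34 & 13 & 23
\end{tabular}
\end{center}

\end{document}
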